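\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\title{4-Coloring $P_7$-Free Graphs Without Many Disjoint 7-Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Huang proved that 4-COLORING is NP-complete for $P_7$-free graphs, by a reduction that uses one induced 7-cycle for each clause. We prove that these cycles cannot be avoided. For every fixed $r$, 4-COLORING and its pre-coloring extension version are polynomial time solvable for $P_7$-free graphs that do not contain $r$ disjoint induced 7-cycles with no edges between them. The case $r=1$ already covers all $P_6$-free graphs. We thus obtain an extension, and a short independent proof, of the theorem of Chudnovsky, Spirkl and Zhong that settled Huang's conjecture. We also prove that 4-COLORING is NP-complete for $(P_8,C_7)$-free graphs. Together, the two results complete the complexity classification of 4-COLORING for $(P_t,C_l)$-free graphs for all $t$ and all $l\ge 4$.
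\end{abstract}

\section{Introduction}

This paper concerns the complexity of coloring graphs that have no long induced path. The subject is surveyed in \cite{Survey}, and \cite{Rz} gives a recent account. We first fix terminology, then recall the known results and state ours.

A graph is {\em $(H_1,\ldots,H_s)$-free} if none of $H_1,\ldots,H_s$ is an induced subgraph of it. The path, cycle and complete graph on $t$ vertices are $P_t$, $C_t$ and $K_t$, and $rC_7$ is the disjoint union of $r$ copies of $C_7$. A {\em 7-hole} is an induced $C_7$. We write $N(x)$ for the neighborhood of a vertex $x$, and $N[S]$ for a set $S$ together with all its neighbors. Two disjoint sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is. A vertex outside $S$ is {\em mixed} on $S$ if it has both a neighbor and a non-neighbor in $S$. A {\em module} is a non-empty set on which no vertex is mixed.

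The problem $k$-COLORING asks for a proper coloring with colors from $\{1,\ldots,k\}$. In $k^*$-COLORING the colors of some vertices are prescribed. In LIST $k$-COLORING each vertex $v$ must take its color from a given list $L(v)\subseteq\{1,\ldots,k\}$.

Ho\`ang et al. \cite{Hoang} solved $k$-COLORING for $P_5$-free graphs. Huang \cite{Huang} proved NP-completeness for $k=5$ on $P_6$-free graphs and for $k=4$ on $P_7$-free graphs. He conjectured that 4-COLORING is polynomial for $P_6$-free graphs, and Chudnovsky, Spirkl and Zhong \cite{CSZ} confirmed this in two long papers.

\begin{theorem}[\cite{CSZ,Hoang,Huang}]\label{paths}
Let $k\ge 4$. Then $k$-COLORING for $P_t$-free graphs is polynomial time solvable if $t\le 5$ or $(k,t)=(4,6)$, and is NP-complete otherwise.
\end{theorem}

Huang also proposed classifying $k$-COLORING for $(P_t,C_l)$-free graphs. For $k=4$ and $l\ge 4$ the following is known.

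\begin{theorem}[\cite{GPS,HH,Huang}]\label{cycles}
4-COLORING is polynomial time solvable for $(P_t,C_4)$-free graphs for every $t$. It is NP-complete for $(P_7,C_l)$-free graphs when $l\ge 5$ and $l\ne 7$, and for $(P_9,C_7)$-free graphs.
\end{theorem}

This leaves $l=7$ with $t\in\{7,8\}$; see \cite{Survey,HJP}. The first of these two classes contains all $P_6$-free graphs, so an algorithm for it must in particular prove Huang's conjecture. Our main result gives such an algorithm, for a larger class.

\begin{theorem}\label{main}
For every fixed $r\ge 1$, $4^*$-COLORING is polynomial time solvable for $(P_7,rC_7)$-free graphs.
\end{theorem}

Hence, unless P${}={}$NP, every hereditary class of $P_7$-free graphs on which 4-COLORING is NP-complete contains $rC_7$ for all $r$, as the graphs of Huang's reduction do. The theorem does not extend to lists, because LIST 4-COLORING is NP-complete for $P_6$-free graphs \cite{GPS2}. The next result shows that $P_7$ cannot be replaced by $P_8$. This was previously known only for $4^*$-COLORING \cite{HJP}.

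\begin{theorem}\label{hard}
4-COLORING is NP-complete for $(P_8,C_7)$-free graphs.
\end{theorem}

Theorems \ref{paths}--\ref{hard} give the following classification.

\begin{corollary}
Let $l\ge 4$. Then 4-COLORING for $(P_t,C_l)$-free graphs is polynomial time solvable if $t\le 6$, or $l=4$, or $t=l=7$. It is NP-complete in all other cases.
\end{corollary}

We prove Theorem \ref{hard} in Section 2 and Theorem \ref{main} in Section 3. Section 4 lists the cases of Huang's problem that we do not settle.

The algorithm draws on several earlier ideas. Branching where a constant fraction of some family of small subgraphs is affected comes from the quasi-polynomial algorithms of \cite{GL,PPR}. Large complete pairs in bipartite graphs that exclude a forest and its bipartite complement are studied in \cite{SSS}. The algorithm of \cite{CSZ} also ends with complementary lists and 2-SAT. We use no theorem from these papers. What makes our algorithm polynomial is that a branching step has only a constant number of outcomes. What makes it short is that, when branching stops, every small configuration in the graph has many nearly independent copies.

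\section{The NP-completeness Result}

We modify the reduction from 3-SAT in \cite{Huang} so that its 7-cycles acquire a harmless chord. Let $I$ be an instance with at least one clause and three literals in each clause. The graph $G_I$ has vertices of three kinds: a set $A$, a set $B$, and {\em connectors}.

$\bullet$ For each variable $x$, put vertices $x,\bar x,d_x$ in $A$ and add the edge $x\bar x$.

$\bullet$ For each clause, put new vertices $a_1,\ldots,a_4$ in $A$ and $b_1,\ldots,b_7$ in $B$, and add the edges $a_3a_4$, $b_3b_4$ and $b_6b_7$.

$\bullet$ For each clause, add connectors $c_1,c_2,c_3,e_1,e_2,e_3$ and the edge $e_1e_2$. If the $i$th literal of the clause is $x$ or $\bar x$, join $c_i$ to that literal and to $d_x$. Further, join
\[
\begin{array}{lll}
c_1 \text{ to } b_1,b_3; & c_2 \text{ to } b_2,b_4; & c_3 \text{ to } b_5,b_6;\\
e_1 \text{ to } b_1,b_4,a_1,a_3;\quad & e_2 \text{ to } b_2,b_3,a_2,a_4;\quad & e_3 \text{ to } b_5,b_7,a_1,a_2.
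\end{array}
\]

$\bullet$ Make $A$ complete to $B$.

\begin{lemma}\label{equiv}
$G_I$ is 4-colorable if and only if $I$ is satisfiable.
\end{lemma}
\begin{proof}
Consider a 4-coloring. Each of $A$ and $B$ contains an edge, so we may assume that $A$ uses colors $1,2$ and $B$ uses $3,4$. Declare a literal of $x$ true if it has the color of $d_x$. Fix a clause. The cycle $e_1a_1e_3a_2e_2a_4a_3$ is odd, so some $e_i$ has color 3 or 4. The connectors $c_i$ and $e_i$ lie on a 5-cycle whose other vertices are in $B$. Hence $c_i$ has color 1 or 2. Its two neighbors in $A$ then have the same color, so the $i$th literal is true.

Conversely, take a satisfying assignment, and choose in each clause an index $i$ of a true literal. Let $V_1$ consist of $A$ and, for each clause, $c_i$ and the two $e_j$ with $j\ne i$. The graph $G_I-V_1$ is a forest. Each component of $G_I[V_1]$ that comes from a clause is a path or a 4-cycle with two pendant vertices. For a variable $x$, the vertex $d_x$ and the true literal of $x$ can take one color, and the false literal and the attached connectors another. So $G_I[V_1]$ is bipartite, and $G_I$ is 4-colorable. \qed
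\end{proof}

\begin{lemma}\label{free}
$G_I$ is $(P_8,C_7)$-free.
\end{lemma}
\begin{proof}
Suppose that $Q$ is an induced $P_8$ or $C_7$. If $Q$ meets both $A$ and $B$, then it has at most three vertices in $A\cup B$, and they are consecutive on $Q$. A connected set of connectors has at most two vertices. So $Q$ is a path on at most seven vertices or a cycle on at most five, a contradiction.

Hence $Q$ lies in a component of $G_I-B$ or of $G_I-A$. In a component that comes from a variable, all but at most three vertices form an independent set, which is impossible for $Q$. Only two other kinds of component have at least seven vertices. One is the 7-cycle above with its chord $e_1e_2$, which does not contain $Q$. The other is induced by $\{b_1,b_2,b_3,b_4,c_1,c_2,e_1,e_2\}$ and contains the 4-cycle $b_3b_4e_1e_2$. Here $Q$ would have to be a $C_7$ that omits exactly one vertex, lying on this 4-cycle. But each vertex of the 4-cycle has a neighbor of degree two in the component. \qed
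\end{proof}

Theorem \ref{hard} follows from Lemmas \ref{equiv} and \ref{free}.

\section{The Polynomial Result}

Fix $r\ge 1$. All constants below depend at most on $r$. We use three known lemmas, and the algorithms in them find a coloring when one exists.

\begin{lemma}[\cite{Edwards}]\label{two}
List coloring with lists of size at most two is polynomial time solvable, by reduction to 2-SAT.
\end{lemma}

\begin{lemma}[\cite{Bonomo}]\label{three}
LIST 3-COLORING is polynomial time solvable for $P_7$-free graphs.
\end{lemma}

\begin{lemma}[Gy\'arf\'as' path argument \cite{Gyarfas}; see \cite{CPPT} for (ii)]\label{gy}
(i) A $(P_7,K_5)$-free graph can be colored with $216$ colors in polynomial time.

(ii) A connected $P_7$-free graph $H$ with nonnegative vertex weights has an induced path $P$ such that each component of $H-N[P]$ has at most half of the total weight.
\end{lemma}

We also use a standard fact on modules \cite{Gallai}. Suppose that $H$ has at least two vertices, and that $H$ and its complement are connected. Then the maximal modules other than $V(H)$ partition $V(H)$, and they can be found in polynomial time. We call them the {\em parts} of $H$. An edge is {\em outer} if its ends lie in different parts. Thus no module other than $V(H)$ contains an outer edge.

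\subsection*{Two lemmas on $P_7$-free graphs}

\begin{lemma}\label{cover}
For every $\eta>0$ there is a constant $q$ with the following property. Let $J$ be a $P_7$-free bipartite graph with sides $X,Y$. Let $w$ be a nonnegative rational weighting of $X$ with $w(X)\le 1$ and $w(N(y))\ge\eta$ for all $y\in Y$. Then we can find in polynomial time at most $q$ subsets of $X$, each of weight at least $\eta/8$, such that every $y\in Y$ is complete to one of them.
\end{lemma}
\begin{proof}
Every $P_7$-free bipartite graph has the following property.

\smallskip
$(*)$ For $y,y_1,y_2$ on the same side, $y$ is not mixed on both $N(y_1)\setminus N(y_2)$ and $N(y_2)\setminus N(y_1)$.
\smallskip

\noindent Indeed, otherwise $y_1,y,y_2$ are the second, fourth and sixth vertices of an induced $P_7$.

We may assume that $Y\neq\emptyset$. Choose $y_0\in Y$ with $m=w(N(y_0))$ minimum, and put $X_0=N(y_0)$. Suppose first that some $y$ has $w(X_0\setminus N(y))\ge m/8$. By minimality, also $w(N(y)\setminus X_0)\ge m/8$. By $(*)$, every vertex of $Y$ is complete or anti-complete to one of these two sets. We output both sets. For each of them, say $D$, we recurse on $X\setminus D$ and the vertices of $Y$ anti-complete to $D$. The total weight falls by at least $\eta/8$, so the recursion has bounded depth.

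Now suppose that $M(y)=X_0\setminus N(y)$ has weight less than $m/8$ for every $y$. If some $x\in X_0$ has weight more than $m/2$, then it is complete to $Y$ and we output $\{x\}$. So assume there is no such vertex. Let $J'$ be the bipartite graph with sides $X_0,Y$ in which $y$ has neighborhood $M(y)$. The bipartite complement of $P_7$ is again $P_7$, so $J'$ is $P_7$-free.

We claim that for some $y_1,y_2\in Y$, possibly equal, every component of $J'-(M(y_1)\cup M(y_2))$ has weight at most $m/2$. Suppose not, and let $C(y_1,y_2)$ be the unique heavier component. It has at least two vertices, so it meets both sides. Let $p=\min_y|C(y,y)|$. If $y$ attains this minimum and $y'\in C(y,y)\cap Y$, then $|C(y,y')|<p$. Among all pairs with $|C(y_1,y_2)|<p$, choose one with $|M(y_1)\cup M(y_2)|$ maximum. Put
\[
C=C(y_1,y_2),\qquad D_1=M(y_1)\setminus M(y_2),\qquad D_2=M(y_2)\setminus M(y_1).
\]
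In the rest of this paragraph, adjacency refers to $J'$. Since $C\ne C(y_2,y_2)$, some vertex of $D_1$ has a neighbor in $C$. No $z\in C\cap Y$ is complete to $D_1$, for then $(z,y_2)$ would be a better pair. The same two statements hold for $D_2$. By $(*)$, no vertex of $C$ has neighbors in both $D_1$ and $D_2$. So a shortest path from $D_1$ to $D_2$ through $C$ has at least five vertices. Adding $y_1$ and $y_2$ gives an induced path on at least seven vertices. This contradiction proves the claim.

We find such $y_1,y_2$ by trying all pairs. The set $X_0\setminus(M(y_1)\cup M(y_2))$ has weight more than $3m/4$, and the components divide it into blocks of weight at most $m/2$. Group the blocks into two sets, each of weight at least $m/8$. Each $M(y)$ meets at most one block, so in $J$ each $y$ is complete to one of the two sets. We output them. \qed
\end{proof}

Put $\gamma=10^{-6}$.

\begin{lemma}\label{dom}
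Let $H$ be a $(P_7,K_5)$-free graph such that $H$ and its complement are connected. For every probability distribution on the outer edges of $H$, there is a vertex $x$ such that a random edge meets $N[x]$ with probability at least $\gamma$.
\end{lemma}
\begin{proof}
Assign the probability of each edge to one of its ends. Apply Lemma \ref{gy}(ii) to $H$, then to each resulting component of weight more than $1/100$, and so on for seven rounds. This uses at most $700$ paths. Joining them by shortest paths, we get a connected set $S$ with $|S|\le 8400$ such that each component of $H-N[S]$ has weight at most $1/100$. If a random edge meets $N[S]$ with probability at least $1/100$, then some $x\in S$ works. So assume otherwise.

Let $e$ be an outer edge disjoint from $N[S]$. Start with the two ends of $e$, and repeatedly add a vertex outside $N[S]$ that is mixed on the current set. Let $K_e$ be the final set. It is connected. It is not a module, since it contains $e$ and misses $S$. So some vertex $a_e$ is mixed on $K_e$, and necessarily $a_e\in N[S]\setminus S$. In particular, there is an induced path $a_egg'$ with $g,g'\in K_e$.

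Sample five edges independently. With probability at least $0.85$, they lie in five different components of $H-N[S]$. In that case two of them, $e$ and $f$, have $a_e,a_f$ equal or nonadjacent, because $H$ is $K_5$-free. Then $a_e$ has a neighbor in $K_f$, or $a_f$ has a neighbor in $K_e$. Otherwise we could join $a_e$ to $a_f$ through $S$ and obtain an induced path on at least seven vertices. There are $20$ ordered pairs of samples. By averaging, there is a vertex $a\in N[S]$ such that, with probability at least $0.04$, a random edge $f$ avoids $N[S]$ and $a$ has a neighbor in $K_f$.

Suppose that $a$ has a neighbor in $K_f$ but none in $f$. Let $K'$ be the component of $H[K_f\setminus N(a)]$ containing $f$, and let $u$ be the first vertex outside $K'$ that was added to $K_f$. Then $u$ is mixed on $K'$, and hence $u\in N(a)$. So there is an induced path $augg'$ with $u,g,g'\in K_f$. Two such paths leading into different components of $H-N[S]$ would form an induced $P_7$. Therefore all such edges $f$ lie in one component, and their total probability is at most $0.01$. Thus $x=a$ works. \qed
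\end{proof}

\subsection*{Instances and branching}

An {\em instance} $(G,L)$ is a $(P_7,rC_7,K_5)$-free graph with lists $L(v)\subseteq\{1,2,3,4\}$. Its colorings are always required to respect the lists. A vertex is {\em fixed} if its list has size one, {\em free} if it has size at least two, and {\em big} if it has size at least three. Two lists are {\em complementary} if they are disjoint and both have size two.

Since the list problem is NP-complete, we must remember why a color is missing from a list. A coloring $\phi$ is {\em supported} if, for every free vertex $v$ and every color $\alpha\notin L(v)$, there is a neighbor $p$ of $v$ with
\[
\phi(p)=\alpha\qquad\text{and}\qquad L(p)\cap L(v)=\emptyset .
\]
To {\em solve} an instance is to output either a coloring or ``fail'', where ``fail'' is allowed only if there is no supported coloring.

We use three operations, and we discard any instance with an empty list.

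$\bullet$ {\em Updating.} As long as possible, delete the color of a fixed vertex from the lists of its neighbors.

$\bullet$ {\em Branching on a vertex.} Fix its color, in at most four ways.

$\bullet$ {\em Branching on a pair $(X,Y)$} of non-empty sets complete to each other. There are $14$ outcomes. For a color $\alpha$, intersect all lists on $X$ with $\{\alpha\}$, or all lists on $Y$ with $\{\alpha\}$. Or, for a set $\Gamma$ of two colors, intersect all lists on $X$ with $\Gamma$ and all lists on $Y$ with the complement of $\Gamma$.

Under each operation, a supported coloring $\phi$ remains a supported coloring of some outcome. This is clear for the first two operations, and for the third if $\phi$ is constant on $X$ or on $Y$. Otherwise $\phi(X)$ and $\phi(Y)$ are complementary. We then take $\Gamma=\phi(X)$, and each side supplies the new neighbors $p$ needed by the other. Note also that after branching on $(X,Y)$ and updating, every list on $X$ is disjoint from every list on $Y$.

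The {\em pieces} of an updated instance are obtained by keeping all fixed vertices and one component of the graph induced by the free vertices. Colorings of the pieces combine to a coloring of the instance. A supported coloring restricts to a supported coloring of each piece. So it suffices to solve pieces. In a piece $(G,L)$, we write $H$ for the connected graph induced by the free vertices.

A piece is {\em easy} if $H$ has one vertex, or some color is in no list of $H$, or the complement of $H$ is disconnected. Easy pieces can be solved in polynomial time. In the second case we use Lemma \ref{three}. In the third we branch on a pair $(X,Y)$ that partitions $V(H)$ and update, after which Lemma \ref{two} or Lemma \ref{three} applies. In a piece that is not easy, the parts and outer edges of $H$ are defined.

A {\em pattern} $F$ is a graph on at most seven vertices, with a non-empty list $\Lambda(u)\subseteq\{1,2,3,4\}$ at each vertex, in which some edges are {\em marked}. There are finitely many patterns. A {\em copy} of $F$ in a non-easy piece is an embedding $f$ of $F$ as an induced subgraph of $G$ such that $L(f(u))\supseteq\Lambda(u)$ for all $u$, and marked edges go to outer edges of $H$. We identify a copy with its image when convenient. Let $n_F$ be the number of copies, and let
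\[
\Phi_F=\sum_{\text{copies }W}\ \sum_{v\in W}|L(v)|\ \le\ 28\,n_F .
\]
A free vertex $x$ {\em hits} a copy if it belongs to the copy, or has a neighbor $u$ in the copy with $L(x)\cap L(u)\ne\emptyset$. Put $\theta=\gamma^2/16$ and $\varepsilon=\theta/(7r+12)$. A non-easy piece is {\em light} if, for every pattern $F$, every free vertex hits at most $\varepsilon n_F$ copies of $F$.

\begin{lemma}\label{branch}
There are constants $b$ and $\delta>0$ with the following property. From a non-easy piece $(G,L)$ we can obtain, in polynomial time and by the operations above, at most $b$ updated instances whose pieces are all of the following kinds: easy pieces; light pieces; and pieces in which no $\Phi_F$ has increased and some positive $\Phi_F$ has been multiplied by at most $1-\delta$.
\end{lemma}
\begin{proof}
By Lemma \ref{gy}(i), partition $V(H)$ into at most $m=216\cdot 11$ independent {\em classes}, each consisting of vertices with equal lists. Put $\eta=\varepsilon/(14(m+1))$ and $\delta=\eta/32$. For a pattern $F$ with $n_F>0$ and $v\in V(H)$, let $w_F(v)$ be the number of copies containing $v$, divided by $7n_F$. The total weight is at most 1.

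For each such $F$, branch on every vertex with $w_F(v)\ge\eta$. Further, for each ordered pair $X,Y$ of distinct classes, apply Lemma \ref{cover} to $X$ and the set of all $y\in Y$ with $w_F(N(y)\cap X)\ge\eta$. This covers those vertices $y$ by a bounded number of sets $Y_i$, where $Y_i$ is complete to a set $X_i\subseteq X$ with $w_F(X_i)\ge\eta/8$. Branch on every pair $(X_i,Y_i)$, and finally update. The total number of outcomes is bounded by a constant $b$.

Let $(G',L')$ be a non-easy piece of an outcome, and let $H'$ be its graph of free vertices. We first show that every outer edge of $H'$ is an outer edge of $H$. Suppose that $H'$ lies in a part $M$ of $H$. Some vertex of $H-M$ is complete to $M$. It is not in $H'$, so it is now fixed, and its color is in no list of $H'$. Then $(G',L')$ is easy, a contradiction. So every part of $H$ that meets $H'$ does so in a module of $H'$ other than $V(H')$, and this module lies in a part of $H'$. The statement follows. Consequently every copy in $(G',L')$ is a copy in $(G,L)$, and no $\Phi_F$ increases.

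Assume that no positive $\Phi_F$ has been multiplied by $1-\delta$ or less. We show that $(G',L')$ is light. Fix $F$ with $n_F>0$. At least $n_F/2$ copies survive, since otherwise $\Phi_F$ falls by at least $n_F/2\ge\delta\Phi_F$. Each set $X_i$ chosen for $F$ contains a vertex whose list is unchanged, since otherwise $\Phi_F$ falls by at least $7n_F\eta/8\ge\delta\Phi_F$. Hence all new lists on $Y_i$ are disjoint from the old list of the class containing $X_i$.

Now let $y\in V(H')$. Then $w_F(y)<\eta$. By the previous paragraph, in each class the neighbors $x$ of $y$ with $L'(x)\cap L'(y)\neq\emptyset$ have total weight less than $\eta$. So $y$ hits at most $7n_F(m+1)\eta=\varepsilon n_F/2$ surviving copies, as required. \qed
\end{proof}

\subsection*{Light pieces}

From now on $(G,L)$ is a light piece. The {\em pattern of} a set $W$ is the graph $G[W]$ with the lists $L$, and with specified outer edges marked. It has at least one copy, namely $W$. We repeatedly use two immediate facts.

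$\bullet$ If a free vertex $x$ does not hit a copy but is adjacent to a free vertex $u$ in it, then $L(x)$ and $L(u)$ are complementary.

$\bullet$ If no free vertex of a copy $W$ hits a copy $W'$, then $W$ and $W'$ have no free vertex in common, and adjacent vertices $u\in W$, $u'\in W'$ have disjoint lists.

\begin{lemma}\label{guard}
Let $F$ be a pattern with $n_F>0$ and at most two marked edges. There is a family $\mathcal C$ of copies of $F$, and for each marked edge $e$ a free vertex $s_e$, called its {\em guard}, such that:

(a) $s_e$ hits no copy in $\mathcal C$, and $e$ has an end whose image in every copy in $\mathcal C$ is adjacent to $s_e$;

(b) for any $7r+11$ or fewer free vertices, some copy in $\mathcal C$ is hit by none of them.
\end{lemma}
\begin{proof}
Start with the family of all copies, and treat the marked edges in turn. Apply Lemma \ref{dom} to the image of $e$ in a uniformly random member of the current family. We get a vertex $s_e$ and an end of $e$ whose image lies in $N[s_e]$ for at least a $\gamma/2$ fraction of the family. Keep these copies, except for those hit by $s_e$, of which there are at most $\varepsilon n_F$. Since $\varepsilon\le\gamma^2/16$, at least $\gamma n_F/4$ copies remain after the first step, and at least $\theta n_F$ after the second. Now (b) follows from $(7r+11)\varepsilon<\theta$. \qed
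\end{proof}

When we {\em take copies} of a pattern below, we choose them successively from $\mathcal C$, so that no free vertex of an earlier copy hits a later one. Subscripts indicate the copy to which a vertex belongs.

A {\em split} is a partition of the four colors into two pairs. Given a split, a free vertex is {\em foreign} if its list is not one of the two pairs. An {\em outer neighbor} of $v$ is a vertex joined to $v$ by an outer edge.

\begin{lemma}\label{structure}
A light piece satisfies at least one of the following.

(I) For every big vertex, all its outer neighbors have the same list, and this list has size two.

(II) For some split, no outer edge joins two foreign vertices.
\end{lemma}
\begin{proof}
The lemma follows from Claims A, B and C.

\medskip
\noindent{\bf Claim A.} {\em No outer edge joins two big vertices.}

\noindent{\em Proof of Claim A.} Otherwise, mark such an edge and consider its pattern. The guard is adjacent to a big vertex in a copy that it does not hit, which is impossible. \qed

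\medskip
Consequently, suppose that a pattern has a marked edge $va$ with $|\Lambda(v)|\ge 3$ and $|\Lambda(a)|=2$. Then the image of $a$ always has list exactly $\Lambda(a)$. The guard of $va$ has the complementary list, and is adjacent to the image of $a$ in every copy in $\mathcal C$.

\medskip
\noindent{\bf Claim B.} {\em A big vertex $v$ has no outer neighbors $a,c$ with $|L(a)\cap L(c)|=1$.}

\noindent{\em Proof of Claim B.} Suppose that $L(a)=\{1,2\}$ and $L(c)=\{1,3\}$. Take two copies of the pattern of $\{v,a,c\}$, with $va$ and $vc$ marked. All their lists pairwise intersect, so the copies are anti-complete. The guard $s$ of $va$ has list $\{3,4\}$, and its neighbors in the copies are exactly $a_1,a_2$. If $a$ and $c$ are nonadjacent, then $c_1v_1a_1sa_2v_2c_2$ is an induced $P_7$.

So $a$ and $c$ are adjacent. The guard $d$ of $vc$ has list $\{2,4\}$, and its neighbors in the copies are exactly $c_1,c_2$. Consider the pattern of $\{v_1,a_1,c_1,d,c_2\}$, with $v_1a_1$ marked. Take two copies of it, $(v',a',c',d',c'')$ and $(v^*,a^*,\ldots)$. The guard $s'$ has list $\{3,4\}$, so its neighbors in these copies are exactly $a'$ and $a^*$. The lists of $v^*$ and $a^*$ meet every list in the first copy. Hence $v^*a^*s'a'c'd'c''$ is an induced $P_7$. \qed

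\medskip
\noindent{\bf Claim C.} {\em If a big vertex $v$ has outer neighbors $a,b$ with complementary lists, then (II) holds for the split $\pi=\{L(a),L(b)\}$.}

\noindent{\em Proof of Claim C.} Let $L(a)=\{1,2\}$ and $L(b)=\{3,4\}$. Apply Lemma \ref{guard} to the pattern of $\{v,a,b\}$ with $va$ and $vb$ marked, and replace $v,a,b$ by a copy from $\mathcal C$. One guard $a'$ has list $\{1,2\}$, and $b$ is its only neighbor in the copy. The other guard $b'$ has list $\{3,4\}$, and $a$ is its only neighbor in the copy. Let $F_1$ be the pattern of $\{v,a,b,a',b'\}$ with $va$ marked.

Let $x$ be a free vertex that has a neighbor in a copy of $F_1$ but does not hit it. Then $x$ is not foreign. Moreover, some induced path starts at $x$ and has three further vertices, all in the copy. To see this, keep the same names in the copy and assume by symmetry that $L(x)=\{3,4\}$. The neighbors of $x$ in the copy are then among $a,a'$. If $x$ is adjacent to $a'$, use $xa'bv$. Otherwise use $xaba'$ or $xavb$, according as $a$ and $b$ are adjacent or not.

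Now suppose that an outer edge joins two foreign vertices. Apply Lemma \ref{guard} to its pattern, with the edge marked. We get an outer edge $yz$ with foreign ends and a guard $d$ adjacent to $y$. The lists of $d$ and $y$ are complementary, so $d$ is foreign. If $dy$ is not outer, then $d$ lies in the part of $y$. In that case $dz$ is an outer edge, and the lists of $d$ and $z$ are complementary. Either way, some outer edge has foreign ends with complementary lists. Let $F_2$ be its pattern, with the edge marked. If a free vertex has a neighbor in a copy of $F_2$ but does not hit it, then it is foreign and is adjacent to exactly one end.

Apply Lemma \ref{guard} to $F_1$ and $F_2$, and let $Q$ be a shortest path in $H$ between the two guards. It has at most six vertices. Choose a copy $W_1$ of $F_1$ hit by no vertex of $Q$, and a copy $W_2$ of $F_2$ hit by no vertex of $Q\cup W_1$, each adjacent to its guard. Every list in $W_1$ meets every list in $W_2$, so $W_1$ is anti-complete to $W_2$. Take a minimal subpath of $Q$ with one end having a neighbor in $W_1$ and the other end having a neighbor in $W_2$. Its ends are distinct, since only the second is foreign. Extend it by three vertices of $W_1$ and the two vertices of $W_2$. This gives an induced path on at least seven vertices, a contradiction. \qed
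\end{proof}

The next lemma is the only place where $rC_7$-freeness is used.

\begin{lemma}\label{hole}
Let $\alpha,\beta$ be distinct colors. A light piece has no 7-hole $z_0z_1\ldots z_6$ in which $z_1,z_5$ are free and
\[
\{\alpha,\beta\}\subseteq L(z_2)\cap L(z_3)\cap L(z_4),\quad
\alpha\in L(z_1)\cap L(z_6),\quad
\beta\in L(z_5)\cap L(z_0).
\]
\end{lemma}
\begin{proof}
Suppose that there is such a hole, and take $r$ copies of its pattern, with no marked edges. All of them satisfy the same conditions. We show that any two of them, $z_0\ldots z_6$ and $z'_0\ldots z'_6$, are disjoint and anti-complete. This gives an induced $rC_7$.

Adjacent vertices in different copies have disjoint lists. So, up to exchanging the copies, an edge between them joins $\{z_5',z_0'\}$ to $\{z_1,z_6\}$. The conditions are also symmetric under exchanging $z_i$ with $z_{6-i}$ and $\alpha$ with $\beta$.

If $z_5'z_1$ is an edge, then $z_4'z_5'z_1z_2z_3z_4z_5$ is an induced $P_7$. So it is not, and by symmetry neither is $z_1'z_5$. If $z_0'z_1$ is an edge, then $z_1'z_0'z_1z_2z_3z_4z_5$ is an induced $P_7$. So it is not, and by symmetry neither are $z_6'z_5$ and $z_5'z_6$. In particular $z_0'\ne z_0$ and $z_6'\neq z_6$. The copies can share only fixed vertices, so they are disjoint. Finally, if $z_0'z_6$ is an edge, then $z_0'z_6z_5z_4z_3z_2z_1$ is an induced $P_7$. \qed
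\end{proof}

\begin{lemma}\label{solve}
Light pieces can be solved in polynomial time.
\end{lemma}
\begin{proof}
We compute the parts of $H$ and test which outcome of Lemma \ref{structure} holds. As the piece is updated, it suffices to color $H$ from its lists.

\medskip
{\bf Case 1.} Outcome (I) holds. Let $R$ be the union of the parts with no big vertex. The other parts are pairwise anti-complete. Let $M$ be one of them. Its neighbors in $H$ lie in $R$, are complete to $M$, and all have the same list $\{\alpha,\beta\}$. By Lemma \ref{three}, we determine whether $M$ can be colored avoiding $\alpha$, avoiding $\beta$, or avoiding both. If both can be avoided, then $M$ puts no condition on a coloring of $R$. Otherwise the condition is that all neighbors of $M$ get the same color, and that $M$ can avoid this color. Every vertex of $R$ has two possible colors, so these conditions and the edges of $H[R]$ form an instance of 2-SAT.

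\medskip
{\bf Case 2.} Outcome (II) holds, say for the split $\{1,2\},\{3,4\}$. Let $R$ be the union of the parts with no foreign vertex. Write $R=A\cup B$, where the vertices of $A$ have list $\{1,2\}$ and those of $B$ have list $\{3,4\}$. The other parts are pairwise anti-complete. So each component $K$ of $H-R$ lies in one part and is a module of $H$. It has at least one neighbor in $R$. A coloring of $R$ consists of independent 2-colorings of $A$ and $B$. If there is none, we output ``fail''.

A {\em request} is a pair $(u,\Gamma)$ with $u\in V(H)\setminus R$ and $\Gamma\in\{\{1,2\},\{3,4\}\}$. A coloring of $R$ {\em grants} it if some color in $L(u)\cap\Gamma$ appears on no neighbor of $u$ in $R$.

\medskip
\noindent{\bf Claim D.} {\em For each component $K$ of $H-R$ we can compute at most two sets of requests, called the {\em options} of $K$, such that a coloring of $R$ extends to $K$ if and only if it grants all requests in some option.}

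\noindent{\em Proof of Claim D.} Suppose first that $K$ has neighbors in both $A$ and $B$. A coloring of $R$ then leaves for $K$ at most one color from each pair. If $K$ is not bipartite, it has no option. Otherwise let $K^+,K^-$ be its sides, one of which is empty if $|K|=1$. One option requests $\{1,2\}$ for all of $K^+$ and $\{3,4\}$ for all of $K^-$. The other does the reverse.

By symmetry, we may now assume that $K$ has no neighbor in $B$. If $K$ can be colored from $\{3,4\}$, it has a single, empty option. Otherwise call $\alpha\in\{1,2\}$ {\em good} if $K$ can be colored avoiding $\alpha$. This is decided by Lemma \ref{three}. A coloring of $R$ extends to $K$ exactly when the neighbors of $K$ in $R$ all get the same good color. There are three possibilities.

$\bullet$ No color is good. Then $K$ has no option.

$\bullet$ Both colors are good. Then $K$ has vertices $u_1,u_2$, possibly equal, with $i\in L(u_i)$. The options are $\{(u_1,\{1,2\})\}$ and $\{(u_2,\{1,2\})\}$.

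$\bullet$ One color is good, say 2. Then some $u\in K$ has $1\in L(u)$ and $2\notin L(u)$. Otherwise we could replace color 1 by 2 in a coloring of $K$ that avoids 2, and 1 would be good. The only option is $\{(u,\{1,2\})\}$. \qed

\medskip
Call a request $(u,\Gamma)$ {\em doubtful} if we can write $\Gamma=\{\alpha,\beta\}$ so that $L(u)\cap\Gamma=\{\alpha\}$, the vertex $u$ has a neighbor in $R$ with list $\Gamma$, and $u$ has no fixed neighbor of color $\beta$.

\medskip
\noindent{\bf Claim E.} {\em The restriction to $R$ of a supported coloring $\phi$ grants no doubtful request.}

\noindent{\em Proof of Claim E.} Let $(u,\Gamma)$ be doubtful, with $\alpha,\beta$ as above. There is a neighbor $p$ of $u$ with $\phi(p)=\beta$ and $L(p)\cap L(u)=\emptyset$. It is not fixed, so $L(p)$ and $L(u)$ are complementary. Since $u$ is foreign, so is $p$. Hence $p$ and $u$ lie in the same component of $H-R$, and they have the same neighbors in $R$. Those with list $\Gamma$ must therefore have color $\alpha$, and there is at least one. \qed

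\medskip
\noindent{\bf Claim F.} {\em Let $T$ be a set of requests, none of them doubtful. If every subset of $T$ of size at most two is granted by some coloring of $R$, then so is $T$.}

\noindent{\em Proof of Claim F.} Let $T$ be a minimal counterexample, so that $|T|\ge 3$. Since $A$ and $B$ are colored independently, we may assume that all requests in $T$ are for $\{1,2\}$. We identify them with their vertices, and put $L'(v)=L(v)\cap\{1,2\}$. By minimality, each $u\in T$ has $L'(u)\ne\emptyset$ and has a neighbor in $A$.

Two vertices of $T$ have different neighborhoods in $A$. Otherwise one of the two requests implies the other, or the two cannot be granted together. So the vertices of $T$ lie in different components of $H-R$, and $T$ is independent. It follows that $G[A\cup T]$ has no coloring from the lists $L'$. Let $Q$ be a minimal induced subgraph of it with no such coloring. By the minimality of $T$, the graph $Q$ contains all of $T$.

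Call $u\in T$ an {\em anchor} if $|L'(u)|=1$. If $Q$ is not bipartite, then it is an odd cycle. If it is bipartite, then it contains two anchors whose colors disagree with the parity of their distance, and $Q$ is a shortest path between them. The cycle has at most one anchor, and the path has no interior anchor. Otherwise the anchors would divide $Q$ into smaller paths, whose colorings would combine.

Suppose that $Q$ is a cycle. It is odd, contains three independent vertices and is $P_7$-free, so it is a 7-hole. Label it so that $z_0$ is the anchor, if there is one. This contradicts Lemma \ref{hole}.

So $Q$ is a path. It contains three independent vertices, and hence has five or six vertices $z_1,z_2,\ldots$. By symmetry, let $L'(z_1)=\{1\}$. As its request is not doubtful, $z_1$ has a fixed neighbor $z_0$ of color 2. The piece is updated, so $z_0$ is adjacent to no vertex whose list contains 2.

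If $Q$ has six vertices, then $L'(z_6)=\{1\}$ by parity. If $Q$ has five vertices, then $L'(z_5)=\{2\}$, and we let $z_6$ be a fixed neighbor of $z_5$ of color 1. This vertex is adjacent to none of $z_1,\ldots,z_4$. In both cases, the only possible chord of the path $z_0z_1\ldots z_6$ is $z_0z_6$. So we have either an induced $P_7$ or a 7-hole excluded by Lemma \ref{hole}. \qed

\medskip
Whether a given set of requests can be granted is decided by Lemma \ref{two}. For each $\Gamma$, we color the requesting vertices and the vertices of $R$ with list $\Gamma$ from the lists $L(v)\cap\Gamma$, ignoring edges between requesting vertices.

Now delete all options that contain a doubtful request, and introduce a Boolean variable for each remaining option. For each component $K$ of $H-R$, require that one of its at most two options is chosen. Forbid any two options, not necessarily distinct, whose union contains a set of at most two requests that cannot be granted. This is an instance of 2-SAT.

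If the piece has a supported coloring, then by Claims D and E the options that it grants satisfy the formula. So we may output ``fail'' if the formula is unsatisfiable. Otherwise, by Claim F, we can find a coloring of $R$ that grants all requests in the chosen options. By Claim D it extends to $H$, and Lemma \ref{three} finds the extension. \qed
\end{proof}

\noindent{\em Proof of Theorem \ref{main}.}
Let $G$ be a $(P_7,rC_7)$-free graph on $n$ vertices, some of them pre-colored. Reject if $G$ contains $K_5$. Give each pre-colored vertex its color as its list, and give all other vertices the list $\{1,2,3,4\}$. Every coloring of this instance is supported, because no color is missing from the list of a free vertex. So solving the instance decides the problem.

Update, and solve each piece as follows. If it is easy or light, solve it directly, using Lemma \ref{solve} in the light case. Otherwise apply Lemma \ref{branch} and solve the pieces of all outcomes recursively. If all pieces of some outcome are colored, return the combined coloring. If not, return ``fail''. This is correct because a supported coloring stays supported in some outcome and in all its pieces.

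There are boundedly many numbers $\Phi_F$, and each is an integer at most $28n^7$. In passing from a piece to a child that is not a leaf of the recursion, none of them increases, and a positive one is multiplied by at most $1-\delta$. So the recursion has depth $O(\log n)$. The pieces of one outcome have disjoint, non-empty sets of free vertices. Hence there are at most $b^in$ pieces at depth $i$. The recursion therefore has polynomially many nodes, and each takes polynomial time. \qed

\section{Concluding Remarks}

We have shown that 4-COLORING for $P_7$-free graphs becomes polynomial once the number of pairwise anti-complete 7-holes is bounded, and that excluding 7-holes does not help for $P_8$-free graphs. This answers Huang's classification question for four colors and all cycle lengths $l\ge 4$. The exponent of our algorithm is enormous, and we have made no attempt to reduce it.

We do not answer the question in full. Our results do not address $k=3$ or the triangle-free case $l=3$. For $k\ge 5$ and $l\ge 4$, the one pair left open in \cite{Survey} is $(t,l)=(6,5)$, and we do not settle it. Our branching uses the fact that, with four colors, two sets complete to each other either include a monochromatic one or use all the colors between them. With five colors this fails, and a supported coloring need not stay supported.

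\begin{problem}
Determine the complexity of 5-COLORING for $(P_6,C_5)$-free graphs.
\end{problem}

\end{document}
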